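\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\fre}{{\mathfrak{e}}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\bdone}{{\boldsymbol{1}}}
\newcommand{\ess}{{\mathrm{ess}}}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title{Trial Vectors and the Ces\`aro--Nevai Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Simon's theorem that the Jacobi parameters of a
regular measure on $[-2,2]$ obey $N^{-1}\sum_{n=1}^N(\abs{a_n-1}+\abs{b_n})\to0$.
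It rests on a single matrix element of the Jacobi matrix and uses neither
potential theory nor the distribution of zeros. The matrix-valued and periodic
versions are obtained from the same computation.
\end{abstract}

\maketitle

\section{Introduction and Background}\label{s1}

The subject of this note is regularity, in the sense of Ullman \cite{Ull} and
Stahl--Totik \cite{StT}, for orthogonal polynomials on the real line (OPRL).
Let $\mu$ be a probability measure on $\bbR$ with compact, infinite support. Its
Jacobi parameters, $a_n>0$ and $b_n\in\bbR$, are bounded and define a
selfadjoint operator on $\ell^2(\{1,2,\dots\})$,
\begin{equation}\label{1.1}
(Ju)_n=a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1}\qquad(a_0=0)
\end{equation}
whose essential spectrum, $\sigma_\ess(J)$, is the support of $\mu$ with its
isolated points removed. One calls $\mu$ regular for $[-2,2]$ if
\begin{equation}\label{1.2}
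\sigma_\ess(J)=[-2,2]\qquad\text{and}\qquad
\lim_{N\to\infty}(a_1\cdots a_N)^{1/N}=1
\end{equation}
We will give a new proof of the main result of \cite{Sim}:

\begin{theorem}[\cite{Sim}]\label{T1.1}
Every measure satisfying \eqref{1.2} has
\begin{equation}\label{1.3}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N(\abs{a_n-1}+\abs{b_n})=0
\end{equation}
\end{theorem}

This is the Ces\`aro--Nevai condition, a name that comes from
Golinskii--Khrushchev \cite{GK}. There may be infinitely many eigenvalues outside
$[-2,2]$, and $\inf a_n$ may be zero.

The proof in \cite{Sim} starts from a theorem of potential theory
\cite{StT}: for regular $\mu$, the zeros of the orthogonal polynomials are
asymptotically distributed according to the equilibrium measure. Taking second
moments gives the Ces\`aro limit of $2a_n^2+b_n^2$, which is then compared with
the geometric mean of the $a_n$. (Means of recurrence coefficients under a
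regular zero distribution had been studied earlier by Fischer \cite{Fis}.)
The analog for finite gap sets was proven by Kr\"uger \cite{Kru} when
$\inf a_n>0$, using ergodic Jacobi matrices, and in general by
Eichinger--Luki\'c--Young \cite{ELY}, who reduce it to the matrix-valued form of
Theorem~\ref{T1.1}.

Our point is that the zeros can be left out altogether. Evaluating
$\langle u,Jv\rangle$ for two explicit vectors shows that if
$\sigma_\ess(J)\subset[-2,2]$, then for $0\le t\le1$,
\begin{equation}\label{1.4}
\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\bigl[(1-t^2)a_n+t\abs{b_n}\bigr]\le1+t^2
\end{equation}
whether or not $\mu$ is regular. The arithmetic-geometric mean inequality turns
\eqref{1.4} into \eqref{1.3}. The only spectral theory needed is that $J$ is a
compact perturbation of an operator of norm at most $2$.

The vectors are a variant of those of Damanik--Hundertmark--Killip--Simon
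\cite[Prop.~2.1 and Thm.~2.4]{DHKS}, which is the work closest to ours in method.
Those authors test the two edges of the spectrum together, using
$(1+\gamma b_n)\varphi_n$ and $(-1)^n(1-\gamma b_n)\varphi_n$, and show, among
other things, that $\sigma_\ess(J)\subset[-2,2]$ and $\liminf a_n\ge1$ force
$b_n\to0$. Our $u+v$ and $v-u$ are such a pair, with $\varphi$ constant on an
interval and $b_n$ replaced by its sign. The constant vector alone appears in the
introduction of \cite{Sim}, where it gives partial results when $a_n\equiv1$ or
$b_n\equiv0$, and the comparison of arithmetic and geometric means is also from
\cite{Sim}. What we add is the inequality \eqref{1.4} and the observation that it
yields the whole theorem.

Section~\ref{s2} contains the complete proof of Theorem~\ref{T1.1}. The remaining
sections show that the extensions to block and periodic Jacobi matrices in
\cite{Sim} are not lost by this approach. Section~\ref{s3} treats matrix OPRL
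(MOPRL), and Section~\ref{s4} treats the spectrum of any periodic Jacobi matrix.

\section{Scalar OPRL on $[-2,2]$}\label{s2}

We first check that \eqref{1.4} suffices, and then prove it. For a sequence $x$,
write $M_N(x)=N^{-1}\sum_{n=1}^Nx_n$.

\begin{lemma}\label{L2.1}
Let $a_n>0$ and $b_n\in\bbR$ obey \eqref{1.4} for all $t\in[0,1]$, and suppose
$(a_1\cdots a_N)^{1/N}\to1$. Then \eqref{1.3} holds.
\end{lemma}

\begin{proof}
Put $c_n=\sqrt{a_n}-1$, so that $a_n=1+2c_n+c_n^2$. By the arithmetic-geometric
mean inequality, $M_N(c)\ge(a_1\cdots a_N)^{1/(2N)}-1\to0$. Thus \eqref{1.4} gives
\begin{equation}\label{2.1}
\limsup_{N\to\infty}\,\bigl[(1-t^2)M_N(c^2)+tM_N(\abs b)\bigr]\le2t^2
\end{equation}
Dropping the first term, dividing by $t$, and letting $t\downarrow0$, we get
$M_N(\abs b)\to0$. Taking $t=0$, we get $M_N(c^2)\to0$, and so, by the Schwarz
inequality,
\[
M_N(\abs{a-1})\le2M_N(c^2)^{1/2}+M_N(c^2)\to0\qedhere
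\]
\end{proof}

\begin{proposition}\label{P2.2}
If $\sigma_\ess(J)\subset[-2,2]$, then \eqref{1.4} holds for all $t\in[0,1]$.
\end{proposition}

\begin{proof}
Choose $s_n=\pm1$ with $s_nb_n=\abs{b_n}$. Let $u_n=v_n=0$ for $n>N$, and for
$n\le N$, let
\begin{equation}\label{2.2}
(u_n,v_n)=\begin{cases}(1,\,ts_n)&n\text{ odd}\\(ts_n,\,1)&n\text{ even}\end{cases}
\end{equation}
Then
\begin{align}
\langle u,Jv\rangle
&=\sum_{n=1}^Nb_nu_nv_n+\sum_{n=1}^{N-1}a_n(u_nv_{n+1}+u_{n+1}v_n)\notag\\
&=t\sum_{n=1}^N\abs{b_n}+\sum_{n=1}^{N-1}a_n(1+t^2s_ns_{n+1})\label{2.3}
\end{align}

Moving each eigenvalue outside $[-2,2]$ to the nearer endpoint, we can write
$J=H+K$ with $\norm H\le2$ and $K$ compact. The vectors $v/\sqrt N$ have norm at
most $1$ and entries tending to zero, so they go weakly to zero and
$\norm{Kv}=o(\sqrt N)$. Since $\norm u\le\sqrt N$,
\begin{equation}\label{2.4}
\abs{\langle u,Jv\rangle}\le\norm u^2+\norm v^2+\norm u\,\norm{Kv}=(1+t^2)N+o(N)
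\end{equation}
As $s_ns_{n+1}\ge-1$ and $a_N$ is bounded, \eqref{2.3} and \eqref{2.4} give
\eqref{1.4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
Combine Proposition~\ref{P2.2} and Lemma~\ref{L2.1}.
\end{proof}

\begin{remarks}
1. There is also a sharp bound when regularity fails. Suppose
$\sigma_\ess(J)\subset[-2,2]$ and let $g=\liminf(a_1\cdots a_N)^{1/N}$. Since
$\liminf M_N(a)\ge g$, \eqref{1.4} shows that
$t\limsup M_N(\abs b)\le(1-g)+(1+g)t^2$. So $g\le1$, and taking
$t^2=(1-g)/(1+g)$ (or $t\downarrow0$ if $g=1$),
\begin{equation}\label{2.5}
\limsup_{N\to\infty}M_N(\abs b)\le2\sqrt{1-g^2}
\end{equation}
For $0<g\le1$, equality holds when $a_n\equiv g$ and $b_n=2(-1)^n\sqrt{1-g^2}$.
The diagonal and off-diagonal parts of this $J$ anticommute, so
$\norm J^2\le4g^2+4(1-g^2)=4$, as required.

\smallskip
2. The proof does not use that the interval $\{1,\dots,N\}$ starts at $1$. If
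$\sigma_\ess(J)\subset[-2,2]$, then along any sequence of intervals whose lengths
tend to infinity and on which the geometric means of $a_n$ tend to $1$, the
averages of $\abs{a_n-1}+\abs{b_n}$ tend to $0$.
\end{remarks}

\section{Matrix OPRL on $[-2,2]$}\label{s3}

Now let $J$ be a bounded block Jacobi matrix \cite{DPS}. It has Hermitian
$\ell\times\ell$ blocks $B_n$ on the diagonal, invertible blocks $A_n$ just above
it, and $A_n^*$ just below it. It is of type~1 if every $A_n$ is positive definite,
and of type~3 if every $A_n$ is lower triangular with positive diagonal. In both
cases the eigenvalues of $A_n$ are positive, so the following includes
\cite[Thm.~3.1]{Sim}.

\begin{theorem}\label{T3.1}
Suppose $\sigma_\ess(J)\subset[-2,2]$, all eigenvalues of each $A_n$ are positive,
and $(\det A_1\cdots\det A_N)^{1/N}\to1$. Then
\begin{equation}\label{3.1}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N(\norm{A_n-\bdone}+\norm{B_n})=0
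\end{equation}
\end{theorem}

\begin{proof}
With $\abs A=(A^*A)^{1/2}$, we claim that for $0\le t\le1$,
\begin{equation}\label{3.2}
\limsup_{N\to\infty}M_N\bigl((1-t^2)\tr\abs A+t\tr\abs B\bigr)\le\ell(1+t^2)
\end{equation}
Conjugating $J$ by a block diagonal unitary replaces $A_n$ and $B_n$ by
$W_n^*A_nW_{n+1}$ and $W_n^*B_nW_n$, which does not affect \eqref{3.2}. Choosing
the $W_n$ inductively by polar decomposition, we may therefore assume, while
proving \eqref{3.2}, that each $A_n$ is positive definite.

Let $s_n$ be a Hermitian unitary with $s_nB_n=B_ns_n=\abs{B_n}$, and let $u,v$ be
the columns of $\ell\times\ell$ blocks given by \eqref{2.2}. As in \eqref{2.3},
\[
\tr(u^*Jv)=t\sum_{n=1}^N\tr\abs{B_n}+\sum_{n=1}^{N-1}\bigl[\tr A_n+t^2\tr(A_nw_n)\bigr]
\]
where $w_n$ is $s_ns_{n+1}$ or $s_{n+1}s_n$. Since $w_n$ is unitary,
$\abs{\tr(A_nw_n)}\le\tr A_n$. The estimate \eqref{2.4} applies to each of the
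$\ell$ pairs of corresponding columns of $u$ and $v$, so
$\abs{\tr(u^*Jv)}\le\ell(1+t^2)N+o(N)$. This proves \eqref{3.2}.

Return to the original $A_n,B_n$. List the singular values of $A_1,A_2,\dots$ as
one sequence and the eigenvalues of $B_1,B_2,\dots$ as another. By \eqref{3.2},
Lemma~\ref{L2.1} applies to these sequences, with $N$ running through the
multiples of $\ell$ (which changes nothing in its proof). Hence
$M_N(\norm B)\to0$ and, the singular values being bounded,
$M_N(\tr A^*A)\to\ell$. The arithmetic-geometric mean inequality for the
eigenvalues of $A_1,\dots,A_N$ gives $\liminf M_N(\tr A)\ge\ell$. Therefore
\[
\limsup_{N\to\infty}M_N(\norm{A-\bdone}^2)
\le\limsup_{N\to\infty}M_N(\tr A^*A-2\tr A+\ell)\le0
\]
and the Schwarz inequality completes the proof.
\end{proof}

\section{Periodic Spectrum}\label{s4}

Let $\fre$ be the spectrum of a two-sided Jacobi matrix $J_0$ of period $p$, and
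let $C(\fre)$ be its logarithmic capacity. The isospectral torus, $\calT_\fre$,
consists of the restrictions to $\{1,2,\dots\}$ of the two-sided reflectionless
Jacobi matrices with spectrum $\fre$. Set
\begin{equation}\label{4.1}
d_m(J,\calT_\fre)=\inf_{\tilde J\in\calT_\fre}\,\sum_{k=0}^\infty e^{-k}
(\abs{a_{m+k}-\tilde a_{m+k}}+\abs{b_{m+k}-\tilde b_{m+k}})
\end{equation}

\begin{theorem}\label{T4.1}
If $J$ is a bounded Jacobi matrix with $\sigma_\ess(J)=\fre$ and
$(a_1\cdots a_N)^{1/N}\to C(\fre)$, then
\begin{equation}\label{4.2}
\lim_{N\to\infty}\frac1N\sum_{m=1}^Nd_m(J,\calT_\fre)=0
\end{equation}
\end{theorem}

When all gaps of $J_0$ are open, this is \cite[Thm.~6.1]{Sim}; closed gaps are
covered by \cite{ELY}. Like \cite{Sim}, we apply Theorem~\ref{T3.1} to a polynomial
in $J$, an idea of Damanik--Killip--Simon \cite{DKS}. To get back to $J$, we use
compactness instead of the quantitative estimates of \cite{DKS}.

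We need three facts from Floquet theory (see \cite[Ch.~5]{Rice} and
\cite[Chs.~7--8]{Tes}). A two-sided Jacobi matrix $J^\sharp$ of period $p$ has a
discriminant $\Delta^\sharp$, a real polynomial of degree $p$, and:
\begin{enumerate}
\item[(a)] $\sigma(J^\sharp)=(\Delta^\sharp)^{-1}([-2,2])$, and the leading
coefficient of $\Delta^\sharp$ is $C(\sigma(J^\sharp))^{-p}$.
\item[(b)] If $\Delta^\sharp(x)=2\cos\theta$ with $\theta$ real, there is a nonzero
sequence $\psi$ with $J^\sharp\psi=x\psi$ and $\psi_{n+p}=e^{i\theta}\psi_n$.
\item[(c)] $J^\sharp$ is reflectionless on its spectrum.
\end{enumerate}
Let $\Delta$ be the discriminant of $J_0$ and $S$ the shift on $\ell^2(\bbZ)$. The
next lemma is one direction of the ``magic formula'' of \cite{DKS}. We include the
argument, whose commutator step they attribute to Na\u{\i}man.

\begin{lemma}[\cite{DKS}]\label{L4.2}
Let $J^\sharp$ be a bounded two-sided Jacobi matrix, where we assume only
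$a_n^\sharp\ge0$. If $\Delta(J^\sharp)=S^p+S^{-p}$, then the restriction of
$J^\sharp$ to $\{1,2,\dots\}$ lies in $\calT_\fre$.
\end{lemma}

\begin{proof}
The $(n,n+p)$ entry of the identity says
$a_n^\sharp\cdots a^\sharp_{n+p-1}=C(\fre)^p$, so every $a_n^\sharp$ is positive.
Next, $J^\sharp$ has period $p$. For $p=1$ this is clear, as $\Delta$ is affine.
For $p\ge2$, we have $[J^\sharp,S^p]+[J^\sharp,S^{-p}]=0$, and the two terms are
supported strictly on opposite sides of the main diagonal, so both vanish.
Finally, let $x\in\sigma(J^\sharp)$. Applying the band matrix
$\Delta(J^\sharp)=S^p+S^{-p}$ to the sequence $\psi$ of (b) gives
$\Delta(x)=2\cos\theta=\Delta^\sharp(x)$. There are infinitely many such $x$, so
$\Delta^\sharp=\Delta$. Now use (a) and (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4.1}]
We have $\Delta(J)_{mn}=0$ for $\abs{m-n}>p$, and
$\Delta(J)_{n,n+p}=C(\fre)^{-p}a_n\cdots a_{n+p-1}$. So $\Delta(J)$ is a type~3
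block Jacobi matrix with $p\times p$ blocks, and
\[
\biggl[\,\prod_{k=1}^N\det A_k\biggr]^{1/N}
=C(\fre)^{-p^2}\prod_{j=0}^{p-1}(a_{1+j}\cdots a_{Np+j})^{1/N}\to1
\]
By spectral mapping, $\sigma_\ess(\Delta(J))=\Delta(\fre)\subset[-2,2]$. Thus
Theorem~\ref{T3.1} gives
\begin{equation}\label{4.3}
M_N(r)\to0\qquad\text{where}\qquad
r_m=\sum_{n=1}^\infty\,\bigl|\Delta(J)_{mn}-\delta_{\abs{m-n},p}\bigr|
\end{equation}

Fix $\varepsilon>0$. We claim there is an $L$ so that, for all $m>L$,
\begin{equation}\label{4.4}
\sum_{\abs k\le L}r_{m+k}<\frac1L\quad\Rightarrow\quad d_m(J,\calT_\fre)<\varepsilon
\end{equation}
If not, choose for each $L$ a counterexample $m_L>L$. Along a subsequence,
$a_{m_L+n}\to a_n^\sharp$ and $b_{m_L+n}\to b_n^\sharp$ for every $n\in\bbZ$. For
$m>p$, the entries in row $m$ of $\Delta(J)$ are fixed polynomials in the
$a_{m+k},b_{m+k}$ with $\abs k\le p$, so $\Delta(J^\sharp)=S^p+S^{-p}$. The same
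identity holds for every translate of $J^\sharp$. By Lemma~\ref{L4.2},
$\{a^\sharp_{n-m_L},b^\sharp_{n-m_L}\}_{n=1}^\infty$ lies in $\calT_\fre$, and so,
by dominated convergence along the subsequence,
\[
d_{m_L}(J,\calT_\fre)\le\sum_{k=0}^\infty e^{-k}
(\abs{a_{m_L+k}-a_k^\sharp}+\abs{b_{m_L+k}-b_k^\sharp})\to0
\]
This contradiction proves \eqref{4.4}.

Let $D=\sup_md_m(J,\calT_\fre)$, which is finite. By \eqref{4.4}, for $m>L$,
\[
d_m(J,\calT_\fre)\le\varepsilon+DL\sum_{\abs k\le L}r_{m+k}
\]
Averaging over $m$, using \eqref{4.3}, and then letting $\varepsilon\downarrow0$,
we obtain \eqref{4.2}.
\end{proof}

\end{document}
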